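\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\title{Equivalence of group averaging and BRST quantization\\ in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note proves that group averaging and BRST quantization give the same physical states for free particles of any spin in global $dS_{d+1}$, $d\ge1$. The test states are finite sums of products of global modes. The only assumption on an $N$-particle sector is that the weights of its particles cannot add up to an integer $\le d$. We show that the relative BRST cohomology is concentrated at one ghost number, and that a state has zero group average only if it is BRST exact. Below the usual convergence threshold, every BRST class still contains a state whose average converges absolutely. Above the threshold, the semi-definite inner product of Marolf and Yu is therefore positive definite on the cohomology. Below it, we prove positive definiteness when one of the particles is sufficiently heavy.
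\end{abstract}

\section{Introduction}

We compare two ways of imposing de Sitter invariance on a Fock space. Refined algebraic quantization starts from a unitary representation $U$ of the gauge group $G$ on a space $\mathcal H_{aux}$, and from a dense subspace $\Phi$ preserved by the Lie algebra $\fg$. The rigging map sends a seed $v\in\Phi$ to the functional
\begin{equation}\label{eta}
\eta(v)[w]=\int_G dg\,\langle w,U(g)v\rangle ,
\end{equation}
and the physical states are the seeds modulo $\ker\eta$ \cite{Higuchi,GM}. BRST quantization gives, at the top ghost number, the seeds modulo $\fg\Phi$ \cite[App.~B]{CLPW}.

Ljatifi \cite{Ljatifi} compared the two methods for $SO(2,1)$ and obtained from the BRST inner product an integral of the same form as \eqref{eta}. Relations of this kind between the inner products are also derived in \cite{MQ,Shvedov,HM}. They imply that BRST exact states are null. An equivalence requires in addition that null states be exact, and that no further states occur at other ghost numbers.

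Marolf and Morrison \cite{MM} proved that \eqref{eta} converges when there are enough particles. The strongest result known to us is due to Marolf and Yu \cite{MY}. They prove, for all spins, that \eqref{eta} is positive \emph{semi}-definite on finite sums of global modes when the total decay rate $\Sigma$ of the boost matrix elements exceeds $d$. (Their $d$ is our $d+1$.) They also find special states with $\Sigma<d$ whose averages converge, some with negative norm. As far as we know, the null states have been determined only in solvable examples such as those of \cite{Higuchi}.

Let $V_1,\dots,V_N$, $N\ge2$, be the spaces of finite sums of global modes in nontrivial unitary irreducible representations of $G=\mathrm{Spin}_0(d+1,1)$, and put
\[
\Phi=V_1\otimes\dots\otimes V_N .
\]
Each $V_i$ has finitely many \emph{weights}, defined in Section 3. For a massive scalar they are $\Delta$ and $d-\Delta$. We call $\Phi$ \emph{resonant} if some sum $\lambda_1+\dots+\lambda_N$, with $\lambda_i$ a weight of $V_i$, is an integer $\le d$. The smallest real part of such a sum is $\Sigma$, so a sector with $\Sigma>d$ is never resonant. We call a seed $v$ \emph{integrable} if \eqref{eta} converges absolutely for every $w\in\Phi$.

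\begin{theorem}
Let $d\ge1$ and let $\Phi$ be non-resonant.
\begin{enumerate}
\item[(i)] The BRST cohomology of $\Phi$ relative to the rotation group vanishes except at ghost number $d+1$, where it equals $\Phi/\fg\Phi$.
\item[(ii)] Every class in $\Phi/\fg\Phi$ contains an integrable seed $v$, and $\eta(v)$ depends only on the class. The resulting Hermitian form is the BRST inner product.
\item[(iii)] This form is non-degenerate. An integrable seed has $\eta(v)=0$ if and only if $v\in\fg\Phi$.
\item[(iv)] The form is positive definite if $\Sigma>d$. It is also positive definite, for any $\Sigma$, if $V_1$ is tempered (for example in the principal series) and its Casimir eigenvalue lies outside a finite set determined by $V_2,\dots,V_N$.
\end{enumerate}
\end{theorem}

Only the first sentence of (iv) uses \cite{MY}. Permutations of identical particles are unitary and commute with $G$, so the theorem holds equally for the Bose and Fermi subspaces. Parts (i) and (iv) are analogues of the vanishing and no-ghost theorems of string theory \cite{FGZ}.

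Section 2 fixes the conventions for group averaging. Section 3 describes free particles in planar momentum space. Section 4 constructs the integrable seeds and analyses those with zero average. Section 5 computes the BRST cohomology and completes the proof. Section 6 discusses consequences and limitations.

\section{Review of group averaging}

Let $K=\mathrm{Spin}(d+1)$ be the rotation group, and split the complexified Lie algebra into rotations and boosts, $\fg=\fk\oplus\fp$. Real generators are anti-Hermitian. The finite sums of global modes of one particle are its $K$-finite vectors.

The group acts on the future boundary $S^d=\R^d\cup\{\infty\}$. The stabilizer of $\infty$ is generated by $M=\mathrm{Spin}(d)$, the dilatations $a_z=z^D$ and the translations $n_x=e^{x\cdot P}$. If $\fn$ is the span of the components of $P$, then
\[
[D,P]=P,\qquad \fg=\fs\oplus\fk,\qquad \fs=\C D\oplus\fn .
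\]
The quotient $G/K$ is hyperbolic space. For $g=n_xa_zk$ and for $g=e^\xi k$, with $\xi$ a real boost generator, the Haar measure is respectively
\begin{equation}\label{haar}
dg=\frac{dz\,d^dx}{z^{d+1}}\,dk,\qquad
dg=\Big(\frac{\sinh|\xi|}{|\xi|}\Big)^{d}d^{d+1}\xi\,dk,\qquad \int_Kdk=1 .
\end{equation}
One can also write $g=k_1a_zk_2$ with $z=e^{-|\xi|}\le1$. A function that is $O(z^{s})$ in this decomposition is integrable if $s>d$.

On $K$-invariant vectors the Casimir $\Omega$ acts as the hyperbolic Laplacian, which means that
\begin{equation}\label{casimir}
\Omega\equiv L:=D(D-d)+P^2 \pmod{\mathcal U(\fg)\fk}.
\end{equation}
Since $K$ is connected, a seed differs from its projection to $\Phi^K$ by an element of $\fk\Phi$.

The following fact is standard. We include the proof because not all of our seeds are integrable.

\begin{lemma}\label{inv}
If $v$ is integrable, then $\eta(v)$ vanishes on $\fg\Phi$.
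\end{lemma}
\begin{proof}
For real $X$ and $w\in\Phi$,
\[
\langle w,U(e^{-X}g)v\rangle-\langle w,U(g)v\rangle=\int_0^1ds\,\langle Xw,U(e^{-sX}g)v\rangle .
\]
Every term is integrable over $G$. Invariance of $dg$ gives $0=\eta(v)[Xw]$.
\end{proof}

\section{Free fields in $(d+1)$-dimensional de Sitter}

\subsection{One particle}

Let $V$ be one of the $V_i$. It is an irreducible $(\fg,K)$-module of infinite dimension. Setting $p=iP$ makes it a module over the ring $\C[p]$ of polynomials in $d$ variables. The first assertion of the next lemma is due to Casselman and Osborne \cite{CO}.

\begin{lemma}\label{free}
The $\C[p]$-module $V$ is finitely generated, and it is locally free on $\C^d\setminus\{0\}$.
\end{lemma}
\begin{proof}
Choose a $K$-type $V_0\subset V$ and filter $V$ by $F_n=\mathcal U_n(\fg)V_0$. Then $\gr V$ is finitely generated over $S(\fg/\fk)=\C[D,p]$. By \eqref{casimir} it is annihilated by $D^2-p^2$. It is thus a $K_\C$-equivariant coherent sheaf on the cone $D^2=p^2$. The $K_\C$-orbits other than the vertex are open in the cone, so the sheaf is locally free on them. The coordinate ring of the cone is free of rank two over $\C[p]$. Hence $\gr V$ is finitely generated over $\C[p]$ and locally free for $p\ne0$. In particular $V$ is finitely generated.

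The Rees module $\bigoplus_nF_ns^n$ defines a coherent sheaf on $\mathbb P^d=\mathrm{Proj}\,\C[p,s]$. It equals $V$ on $s\neq0$, has no $s$-torsion, and restricts on $s=0$ to the locally free sheaf of $\gr V$. By Nakayama's lemma it is locally free at each point of $s=0$. The set where it is not locally free is closed and misses a hyperplane, so it is finite. For $d\ge2$, invariance under $M$ leaves only the origin. For $d=1$, Lemma \ref{bessel}, which uses only finite generation, shows that $V$ is torsion-free and hence free.
\end{proof}

The \emph{weights} of $V$ are the eigenvalues of $D$ on the finite-dimensional space $V/\fn V$. Their smallest real part is positive and is the decay rate of the boost matrix elements of $V$, up to powers of $\log z$ \cite{CM}, \cite[Ch.~4]{Wallach}. In particular all seeds are integrable when $\Sigma>d$.

We next write the modes in momentum space. For $\beta,\nu\in\C$ and $\kappa$ on the logarithmic Riemann surface, put
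\begin{equation}\label{y}
y(\kappa)=\kappa^\beta\big(K_\nu(\kappa),\,\kappa K_\nu'(\kappa)\big),\qquad
A(\kappa^2)=\begin{pmatrix}\beta&\kappa^2+\nu^2\\1&\beta\end{pmatrix}.
\end{equation}
Bessel's equation reads $\kappa y'=yA$. We write $\theta=p\cdot\partial_p$.

\begin{lemma}\label{bessel}
There are constants $\beta,\nu$, a finite-dimensional space $\sigma$ and an injective $\C[p]$-linear map $V\to\C^2\otimes\sigma\otimes\C[p]$, $v\mapsto c_v$, such that
\[
c_{Dv}=(\theta+A(p^2))\,c_v .
\]
For each $\phi\in C_c^\infty(\R^d\setminus\{0\};\sigma^*)$ there is a smooth vector $w_\phi$ in the completion of $V$ with
\begin{equation}\label{fourier}
\langle w_\phi,U(n_xa_z)v\rangle=\int d^dp\;e^{-ip\cdot x}\,\phi(p)\,y(z|p|)\,c_v(zp)\qquad(v\in V).
\end{equation}
\end{lemma}
\begin{proof}
By Casselman's subrepresentation theorem \cite[\S3.8]{Wallach}, $V$ embeds in a possibly non-unitary principal series. Its elements are then functions on $\R^d$ with values in an irreducible representation $\sigma$ of $M$, and $n_xa_z$ acts by $v(x')\mapsto z^{-\delta}v((x'-x)/z)$ for some $\delta\in\C$.

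A $K$-finite vector is $(1+x^2)^{-\delta}$ times a polynomial in the components of the Clifford element $(1+xe_{d+1})/\sqrt{1+x^2}\in K$. The parity of this polynomial is fixed by $\sigma(-1)$. Therefore
\[
v(x)=h(x)(1+x^2)^{-\alpha-n},
\]
where $h$ is a polynomial, $\alpha\in\{\delta,\delta+\frac12\}$ is fixed, and the integer $n$ can be taken as large as we like.

Put $\nu=\alpha-d/2$ and $k=|p|$. Up to a constant, the Fourier transform of $v$ is $\hat v=h(i\partial_p)\,k^{\nu+n}K_{\nu+n}(k)$. The span of $k^\nu K_\nu$ and $k^{\nu+1}K_\nu'$ over $\C[p,1/p^2]$ is closed under $\partial_p$. It contains $k^{\nu+n}K_{\nu+n}$, because $k^{\mu+1}K_{\mu+1}=(2\mu-\theta)k^\mu K_\mu$. For real $p\ne0$ we can thus write
\[
W_v(p):=k^{d-\delta}\hat v(p)=y(k)\,c_v(p),
\]
with $\beta=d-\delta+\nu$ and with the entries of $c_v$ in $\C[p,1/p^2]$. These entries are unique. Indeed $|t|K_\nu'(|t|)/K_\nu(|t|)\sim-|t|$ as $t\to\pm\infty$, so this ratio is not a rational function of $t$.

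The element $n_xa_z$ sends $W_v(p)$ to $e^{-ip\cdot x}W_v(zp)$. Together with uniqueness, this gives $\C[p]$-linearity and the formula for $c_{Dv}$. Since $V$ is finitely generated, lowering $\beta$ by an even integer makes all the $c_v$ polynomial.

If $c_v=0$, then $v$ is a polynomial in $x$ and is killed by a power of $\fn$. The vectors killed by a power of $\fn$ form a submodule of $V$. If it were all of $V$, finite generation would make $V$ finite-dimensional. So it is zero, and $c$ is injective.

Finally, $v\mapsto\int\phi\,W_v$ is the pairing of $v$ with a Schwartz function of $x$. That function is a smooth vector of the Hermitian dual principal series. By the Casselman--Wallach theorem \cite[Ch.~11]{Wallach}, the adjoint of our embedding extends to a $G$-map between the spaces of smooth vectors. We take $w_\phi$ to be the image of the Schwartz function.
\end{proof}

\subsection{Several particles}

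The space $\Phi$ is finitely generated over $R=\C[p_1,\dots,p_N]$. From now on $D$, $P$ and $\theta$ are summed over the particles. Let $\fr\subset R$ be the ideal of the origin, and put
\[
X=\Big\{p\in\C^{Nd}:\sum_ip_i=0\Big\},\qquad \bar R=\C[X],\qquad\bar\Phi=\Phi/\fn\Phi .
\]
A \emph{scaling module} is a finitely generated $R$-module with an operator $D$ such that $[D,f]=\theta f$ for $f\in R$. Examples are the terms $\Lambda^q\fn\otimes\Phi$ of the Koszul complex of $\sum_ip_i$, whose homology is $H_q(\fn;\Phi)$.

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(a)] Every scaling module $Z$ has $\bigcap_m\fr^mZ=0$.
\item[(b)] Let $\Phi$ be non-resonant and let $Z$ be a subquotient of the scaling module $\Lambda^q\fn\otimes\Phi$. Then $D-\mu$ is bijective on $Z/\fr^mZ$ for every $m$ and every integer $\mu\le d$.
\item[(c)] A power of $\fr$ kills $H_q(\fn;\Phi)$ for $q\ge1$, and also the $\bar R$-torsion of $\bar\Phi$.
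\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Krull's theorem the intersection is killed by some $f$ with $f(0)=1$. The intersection is $D$-stable, so its annihilator is $\theta$-stable and hence homogeneous. The annihilator therefore contains $1$.

(b) Put $C=\Lambda^q\fn\otimes\Phi$. The space $\fr^nC/\fr^{n+1}C$ is a quotient of
\[
(\fr^n/\fr^{n+1})\otimes\Lambda^q\fn\otimes\bigotimes_iV_i/\fn V_i .
\]
The eigenvalues of $D$ on it have the form $n+q+\sum_i\lambda_i$, and none equals $\mu$. By the Artin--Rees lemma, $Z/\fr^mZ$ is a subquotient of the finite-dimensional space $C/\fr^{m'}C$ for some $m'$.

(c) Localize at a point other than the origin, say one with $p_1\ne0$. By Lemma \ref{free} we may replace $\Phi$ by a sum of copies of $\C[p_1]\otimes\Phi'$, where $\Phi'=V_2\otimes\dots\otimes V_N$. The components of $\sum_ip_i$ are monic in the respective components of $p_1$. They form a regular sequence on this module, with quotient $\Phi'$. By Lemma \ref{bessel}, $\Phi'$ embeds in a free module over $\C[p_2,\dots,p_N]\cong\bar R$. So the modules in (c) are supported at the origin, and they are finitely generated.
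\end{proof}

\section{Group averaging for $SO(d+1,1)$}

In Sections 4 and 5 the sector $\Phi$ is non-resonant.

\subsection{Integrable seeds}

Let $\|\cdot\|_m$ be a $K$-invariant Sobolev norm of order $m$ on the smooth vectors for the action of $G^N$. The space $\Phi$ is dense in this norm. Put $\Phi_m=\Phi^K\cap\fr^m\Phi$.

\begin{lemma}\label{decay}
\begin{enumerate}
\item[(a)] If the $K$-orbit of $v$ lies in $\fr^m\Phi$, then
$|\langle w,U(k_1a_zk_2)v\rangle|\le C_v\|w\|_m\,z^m$
for all smooth $w$. This holds in every sector, including $N=1$.
\item[(b)] For every $m$, each class in $\Phi/\fg\Phi$ has a representative in $\Phi_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The orbit spans a finite-dimensional space and the norm is $K$-invariant, so it suffices to take $k_1=k_2=1$. Write $v=\sum_jf_ju_j$ with $f_j\in R$ homogeneous of degree $m$. Then
\[
\langle w,U(a_z)v\rangle=z^m\sum_j\langle f_j^\dagger w,U(a_z)u_j\rangle ,
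\]
and the Cauchy--Schwarz inequality gives the bound.

(b) The operator $L$ of \eqref{casimir} preserves each $\fr^n\Phi$ and acts on $\fr^n\Phi/\fr^{n+1}\Phi$ as $D(D-d)$. By Lemma \ref{alg}(b) it is invertible on $\Phi/\fr^m\Phi$. Let $\chi$ be its characteristic polynomial there, normalized by $\chi(0)=1$. For $v\in\Phi^K$,
\begin{equation}\label{improve}
\chi(\Omega)v=\chi(L)v\in\Phi_m,\qquad \chi(\Omega)v-v\in\Omega\Phi\subset\fg\Phi .\qedhere
\end{equation}
\end{proof}

Improving convergence by a polynomial in the Casimir is a device known from the theory of theta integrals \cite{KR}.

By (a), the elements of $\Phi_{d+1}$ are integrable. Let $v$ be any integrable seed, and let $w'\in\Phi_{d+1}$ represent the class of $w$. Lemma \ref{inv} and the substitution $g\to g^{-1}$ give
\begin{equation}\label{form}
\eta(v)[w]=\eta(v)[w']=\overline{\eta(w')[v]} .
\end{equation}
By Lemma \ref{inv} again, the last expression depends only on the class of $v$. Thus \eqref{form} defines a Hermitian form on all of $\Phi/\fg\Phi$.

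\subsection{Seeds with zero average}

Take the tensor product of the maps in Lemma \ref{bessel}, and write
\[
Y(\kappa)=\bigotimes_iy_i(\kappa_i),\qquad A(p)=\sum_iA_i(p_i^2),\qquad c_{Dv}=(\theta+A)c_v .
\]
Choose $m_0\ge0$ so that $Y(t\kappa)=O(t^{-m_0})$ as $t\to0^+$, locally uniformly in $\kappa$. Fix $m\ge m_0+d+1$.

\begin{proposition}\label{main}
If $v\in\Phi_m$ and $\eta(v)=0$, then $v\in(D-d)\Phi+\fn\Phi$.
\end{proposition}

We will solve $(D-d)u=v$ modulo $\fn\Phi$ by a power series in the momenta, and show that $\eta(v)=0$ forces the series to terminate. The integrals that occur are multiple-$K$ integrals, familiar from conformal correlators \cite{BMS}. Step 3 is an elementary version of the period duality of \cite{BE}.

\begin{proof}
Let $\mathcal X$ be the set of pairs $(p,\kappa)$ with
\[
p\in X,\qquad\kappa_i^2=p_i^2\ne0,\qquad|\arg\kappa_i|<\tfrac{3\pi}2,\qquad\mathrm{Re}\sum_i\kappa_i>0 .
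\]
It is a complex manifold on which $p$ is a local coordinate. Define
\begin{equation}\label{period}
\Pi(p,\kappa)=\int_0^\infty\frac{dt}{t^{d+1}}\,Y(t\kappa)\,c_v(tp).
\end{equation}
The polynomial $c_v$ vanishes to order $m$ at the origin, and $K_\nu(\kappa)\sim\sqrt{\pi/2\kappa}\,e^{-\kappa}$ for $|\arg\kappa|<3\pi/2$. So the integral converges locally uniformly, and $\Pi$ is holomorphic on $\mathcal X$. Let $X_0$ be the set of real $p\in X$ with all $p_i\ne0$.

\medskip\noindent\emph{Step 1: $\Pi$ vanishes when $p\in X_0$ and $\kappa_i=|p_i|$.}
By Lemma \ref{decay}(a) and density, $\eta(v)[w]=0$ also holds for $w=\bigotimes_iw_{\phi_i}$. Insert \eqref{fourier} and the first measure in \eqref{haar}. At fixed $z$ the integrand is the Fourier transform of a smooth, compactly supported function of the total momentum. The $x$-integral sets that momentum to zero, and we obtain
\[
\int_{X_0}dp\;\Big(\bigotimes_i\phi_i(p_i)\Big)\,\Pi\big(p,(|p_i|)_i\big)=0 .
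\]
The $\phi_i$ are arbitrary, which proves the claim. By the identity theorem, $\Pi$ vanishes on every connected component of $\mathcal X$ that contains such a point.

\medskip\noindent\emph{Step 2: changing the signs of the $\kappa_i$.}
For $p\in X_0$ and $\epsilon\in\{\pm\}^N$, put $\kappa_i^\epsilon=|p_i|$ if $\epsilon_i=+$ and $\kappa_i^\epsilon=e^{i\pi}|p_i|$ if $\epsilon_i=-$. Let $E_\epsilon=\sum_i\epsilon_i|p_i|$. We claim that
\begin{equation}\label{flip}
\Pi(p,\kappa^\epsilon)=0\qquad\text{whenever }E_\epsilon>0 .
\end{equation}
Two of the momenta with $\epsilon_i=+$ must point in different directions. Otherwise momentum conservation would give
\[
\sum_{+}|p_i|=\Big|\sum_+p_i\Big|=\Big|\sum_-p_i\Big|\le\sum_-|p_i| .
\]
Call them $p_1,p_2$ and put $e=p_1/|p_1|-p_2/|p_2|$, so that $p_1\cdot e>0>p_2\cdot e$.

First deform $p_1,p_2$ to $p_1+se,\,p_2-se$, with $s$ running from $0$ to a large value $s_0$. Both lengths increase, so this path stays in $\mathcal X$. Next, for $0\le\varphi\le\pi$, set
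\[
p_j(\varphi)=e^{-i\varphi}p_j,\qquad\kappa_j(\varphi)=e^{i(\pi-\varphi)}|p_j|\qquad(\epsilon_j=-),
\]
and let the first momentum absorb the change in the total. That change is bounded independently of $s_0$. Hence $\kappa_1,\kappa_2=s_0|e|+O(1)$, while the other $\kappa_i$ stay bounded. For large $s_0$ this path also stays in $\mathcal X$. It ends at real momenta with all $\kappa_i>0$, so Step 1 gives \eqref{flip}.

\medskip\noindent\emph{Step 3: the formal solution is a polynomial.}
The map $c$ induces a map $\bar c$ from $\bar\Phi$ to a free module $\bar R^{\,r}$. Let $\bar v$ be the image of $v$ in $\bar\Phi$. By Lemma \ref{alg}(b), the equation $(D-d)\hat u=\bar v$ has a unique solution in $\varprojlim_n\bar\Phi/\fr^n\bar\Phi$, and this solution vanishes modulo $\fr^m$. Its image $S=\bar c(\hat u)$ is a formal power series on $X$ that vanishes to order $m$ and satisfies
\begin{equation}\label{ode}
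(\theta+A-d)S=c_v .
\end{equation}

Fix $p\in X_0$ and write $S(tp)=\sum_nS_n(p)t^n$. The matrix $A$ is a constant plus a quadratic term, so \eqref{ode} gives $|S_n(p)|\le C|S_{n-2}(p)|/n$ for large $n$. Thus $S(tp)$ is entire in $t$. For $-\pi\le\arg t\le0$, equations \eqref{y} and \eqref{ode} give
\begin{equation}\label{voc}
Y(t\kappa^\epsilon)\,S(tp)=t^d\int_0^t\frac{d\tau}{\tau^{d+1}}\,Y(\tau\kappa^\epsilon)\,c_v(\tau p).
\end{equation}
There is no boundary term at $0$, by the choice of $m$.

The $2^N$ rows $Y(t\kappa^\epsilon)$ form a tensor product of $2\times2$ matrices, each with rows $y(\kappa)$ and $y(e^{i\pi}\kappa)$. Since $K_\nu(e^{i\pi}\kappa)=e^{-i\pi\nu}K_\nu(\kappa)-i\pi I_\nu(\kappa)$, such a matrix has determinant $-i\pi e^{i\pi\beta}\kappa^{2\beta}\neq0$. Write $\lesssim$ for an inequality valid for $|t|\ge1$, up to a constant times a power of $|t|$. In the closed lower half-plane the rows, and the columns $Y_\epsilon^\vee$ of the inverse matrix, satisfy
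\[
|Y(t\kappa^\epsilon)|\lesssim e^{-E_\epsilon\mathrm{Re}\,t},\qquad |Y_\epsilon^\vee(t)|\lesssim e^{E_\epsilon\mathrm{Re}\,t}.
\]
By \eqref{voc}, $S(tp)$ is therefore of exponential type in this half-plane.

If $E_\epsilon\mathrm{Re}\,t\le0$, the right side of \eqref{voc} is $\lesssim e^{-E_\epsilon\mathrm{Re}\,t}$. The same bound holds if $t>0$ and $E_\epsilon>0$, because \eqref{flip} lets us replace $\int_0^t$ by $-\int_t^\infty$. Multiplying by $Y_\epsilon^\vee$ and summing over $\epsilon$, we find that $S(tp)$ grows at most polynomially on the rays $\R_+$ and $-i\R_+$.

Replacing $p$ by $-p$ covers the upper half-plane and the two opposite rays. The Phragm\'en--Lindel\"of theorem in each quadrant, followed by Liouville's theorem, shows that $S(tp)$ is a polynomial in $t$.

So $X_0$ is the union over $n_0$ of the sets $\{p:S_n(p)=0\text{ for all }n>n_0\}$. One of these sets has positive measure. For that $n_0$, all the polynomials $S_n$ with $n>n_0$ vanish identically. Hence $S\in\bar R^{\,r}$.

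\medskip\noindent\emph{Step 4: return to $\Phi$.}
The cokernel of $\bar c$ is a scaling module, with $D=\theta+A$. The class of $S$ in it vanishes modulo every power of $\fr$. By Lemma \ref{alg}(a), $S=\bar c(u)$ for some $u\in\bar\Phi$. Then $\bar v-(D-d)u\in\ker\bar c$.

Each one-particle map of Lemma \ref{bessel} is a split injection over a nonempty Zariski open subset of $\C^d$. As $N\ge2$, the linear space $X$ projects onto each factor $\C^d$, so $\bar c$ is injective at the generic point of $X$. Thus $\ker\bar c$ is a $D$-stable torsion submodule. By Lemma \ref{alg}(b,c), $D-d$ is bijective on it. Hence $\bar v\in(D-d)\bar\Phi$.
\end{proof}

\section{The BRST interpretation}

Let $t_r$ be a basis of $\fg$ adapted to $\fk\oplus\fp$, with $[t_r,t_s]=f_{rs}^ut_u$. Introduce ghosts with $\{c^r,b_s\}=\delta^r_s$ and a vacuum $|{\downarrow}\rangle$ killed by all the $b_s$. Put
\[
Q=c^rt_r-\tfrac12f_{rs}^u\,c^rc^sb_u,\qquad T_r=\{Q,b_r\}.
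\]
The \emph{relative} complex consists of the states killed by $b_r$ and $T_r$ for all $t_r\in\fk$. At ghost number $q$ it is $(\Lambda^q\fp^*\otimes\Phi)^K$, and we denote its cohomology by $H^q(\fg,K;\Phi)$. The states of top ghost number are
\[
\Psi_v=v\otimes c^1\cdots c^{d+1}|{\downarrow}\rangle,\qquad v\in\Phi^K,
\]
where $c^1,\dots,c^{d+1}$ are the boost ghosts. Poincar\'e duality \cite[Ch.~I]{BW} gives
\begin{equation}\label{pd}
H^{d+1}(\fg,K;\Phi)=\Phi/\fg\Phi,\qquad H^{d+1-q}(\fg,K;\Phi)^*=\Ext^q(\Phi,\C),
\end{equation}
with $\Ext$ taken in the category of $(\fg,K)$-modules. These $\Ext$ groups vanish for $q>d+1$.

\subsection{The cohomology}

Let $\mathcal E^j$ be the space of $K$-finite $j$-forms on $S^d$. On the fibre at $\infty$, the algebra $\fn$ acts by zero and $D$ acts by $j$. Evaluation at $\infty$ gives Frobenius reciprocity \cite[\S3.8]{Wallach}: for any $(\fg,K)$-module $Z$,
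\[
\Hom_{\fg,K}(Z,\mathcal E^j)=\Hom_M\big(Z/(\fn Z+(D-j)Z),\,\Lambda^j\C^d\big).
\]
The standard projective resolution of $\Phi$ consists of modules $\mathcal U(\fg)\otimes_{\mathcal U(\fk)}F$. They are free over $\mathcal U(\fs)$, because $\fg=\fs\oplus\fk$. Applying reciprocity to this resolution gives
\[
\Ext^q(\Phi,\mathcal E^j)=\Hom_M\big(H_q(\fs;\Phi\otimes\C_{-j}),\,\Lambda^j\C^d\big),
\]
where $D$ acts on $\C_{-j}$ by $-j$.

The homology on the right is an extension of the kernel of $D-j$ on $H_{q-1}(\fn;\Phi)$ by the cokernel of $D-j$ on $H_q(\fn;\Phi)$. For $0\le j\le d$, Lemma \ref{alg}(b,c) shows that $D-j$ is bijective on $H_q(\fn;\Phi)$ when $q\ge1$. Lemma \ref{alg}(a,b) shows that it is injective on $H_0(\fn;\Phi)=\bar\Phi$. Hence
\begin{equation}\label{acyclic}
\Ext^q(\Phi,\mathcal E^j)=0\qquad(q\ge1,\ 0\le j\le d).
\end{equation}

The de Rham complex of the sphere is an exact sequence of $(\fg,K)$-modules,
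\[
0\to\C\to\mathcal E^0\to\dots\to\mathcal E^d\xrightarrow{\ \int\ }\C\to0 .
\]
Split it into short exact sequences $0\to Z^j\to\mathcal E^j\to Z^{j+1}\to0$, with $Z^0=Z^{d+1}=\C$. By \eqref{acyclic}, $\Ext^q(\Phi,Z^{j+1})\cong\Ext^{q+1}(\Phi,Z^j)$ for $q\ge1$. Therefore
\[
\Ext^q(\Phi,\C)\cong\Ext^{q+d+1}(\Phi,\C)=0\qquad(q\ge1).
\]
With \eqref{pd}, this proves part (i).

The cohomology of $Q$ on the full ghost Fock space follows. The Hochschild--Serre spectral sequence \cite{HS} has $E_2=H^*(\fg,K;\Phi)\otimes H^*(\fk)$, which is now a single column. Thus
\begin{equation}
H^n(\fg;\Phi)\cong(\Phi/\fg\Phi)\otimes H^{n-d-1}(\fk).
\end{equation}
The rotation ghosts only produce copies of the same physical space. For $SO(2,1)$ there is one copy at ghost number $2$ and one at ghost number $3$.

\subsection{The inner product}

We use the usual BRST--BFV prescription \cite{MQ,Shvedov,Ljatifi}, with Lagrange multipliers $\xi^a$ for the boosts only. This avoids the overcounting caused by the periodicity of rotations. Write the fermionic partners of the multipliers as $d\xi^a$, and put $Q_{tot}=Q+d\xi^a\partial/\partial\xi^a$. The gauge-fixing fermion $\rho=\xi^ab_a$ has
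\[
\{Q_{tot},\rho\}=T_\xi+d\xi^ab_a .
\]
The BRST inner product of $\Psi_w$ and $\Psi_v$ is the matrix element of $e^{\{Q_{tot},\rho\}}$, integrated over $\xi$, $d\xi$ and the boost ghosts.

We have $[T_\xi,b_{t}]=b_{[\xi,t]}$ for $t\in\fg$, and the operators $d\xi^ab_r$ commute with each other. Hence
\[
e^{\{Q_{tot},\rho\}}=e^{T_\xi}\exp\big(d\xi^a\,b_{J(\xi)t_a}\big),\qquad J(\xi)=\frac{1-e^{-\ad\xi}}{\ad\xi}.
\]
The rotation antighosts kill $\Psi_v$, so only the block of $J$ from $\fp$ to $\fp$ contributes. This block is $\sinh(\ad\xi)/\ad\xi$. On $\fp$ the operator $(\ad\xi)^2$ has the eigenvalue $0$ once and the eigenvalue $|\xi|^2$ with multiplicity $d$. Taking the top form in $d\xi$, and fixing the overall sign of the fermionic measure, we get
\begin{equation}
(\Psi_w,\Psi_v)_{BRST}=\int d^{d+1}\xi\,\Big(\frac{\sinh|\xi|}{|\xi|}\Big)^d\langle w,U(e^\xi)v\rangle=\eta(v)[w]
\end{equation}
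for $v,w\in\Phi^K$ with $v$ integrable. The last equality is \eqref{haar}. Together with Section 4.1, this proves part (ii).

\subsection{Null states are exact}

Let $v$ be integrable. If $v\in\fg\Phi$, then $\eta(v)=0$ by (ii). Conversely, suppose that $\eta(v)=0$. By Lemma \ref{decay}(b) and (ii) we may assume $v\in\Phi_m$. Proposition \ref{main} then gives $v\in(D-d)\Phi+\fn\Phi$.

Let $\ell$ be any linear functional on $\Phi/\fg\Phi$. By Section 5.1,
\[
\Ext^1(\Phi,Z^d)\cong\Ext^{d+1}(\Phi,\C)=0 .
\]
So there is a $(\fg,K)$-map $\tilde\ell:\Phi\to\mathcal E^d$ with $\ell(u)=\int_{S^d}\tilde\ell(u)$. The form $\tilde\ell(v)$ is $K$-invariant, hence a multiple of the round volume form. Its value at $\infty$ is zero, because evaluation there kills $(D-d)\mathcal E^d+\fn\mathcal E^d$. Therefore $\ell(v)=0$. As $\ell$ was arbitrary, $v\in\fg\Phi$. This proves part (iii).

\subsection{Positivity}

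A non-degenerate, positive semi-definite form is positive definite. For $\Sigma>d$ the form is positive semi-definite by the theorem of \cite{MY} quoted in the introduction. This proves the first half of (iv).

For the second half, let $\Phi'=V_2\otimes\dots\otimes V_N$, with corresponding $U'$, $\Omega'$ and $\fr'$. The Casimir is a sum of $D(D-d)$, the Casimir of $M$ and a multiple of $P\cdot\bar P$, where $\bar P$ generates special conformal transformations. Since $\bar P$ lowers the $\fr'$-adic order by at most one, $\Omega'$ acts on the finite-dimensional space $\Phi'/\fr'^{\,d+1}\Phi'$. Let $\chi'$ be its characteristic polynomial there. The roots of $\chi'$ form the finite set in (iv).

Let $V_1$ have Casimir eigenvalue $\omega$, with $\chi'(\omega)\ne0$. Modulo $\fg\Phi$ we have $e\otimes\Omega'u\equiv\omega\,e\otimes u$. So every class has a representative
\[
v=\sum_ae_a\otimes u_a,\qquad u_a\in\chi'(\Omega')\Phi' .
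\]
The space $\chi'(\Omega')\Phi'$ is $K$-stable and lies in $\fr'^{\,d+1}\Phi'$. By Lemma \ref{decay}(a), $v$ is integrable and the functions $f_{ab}(g)=\langle u_a,U'(g)u_b\rangle$ belong to $L^1(G)$.

We conclude with a standard positivity argument for tempered representations; compare \cite{He}. In the regular representation, for $h_a\in C_c(G)$,
\[
\sum_{a,b}\langle h_a,U_{reg}(f_{ab})h_b\rangle=\Big\|\sum_b\int dg\,h_b(g)\,U'(g^{-1})u_b\Big\|^2\ge0 .
\]
So $(f_{ab})$ is a positive matrix over the reduced group $C^*$-algebra. A tempered representation $U_1$ extends to that algebra, and hence
\[
\eta(v)[v]=\sum_{a,b}\langle e_a,U_1(f_{ab})e_b\rangle\ge0 .
\]
This completes the proof of the theorem. \qed

\section{Discussion}

\paragraph{Dirac states.}
Held and Maxfield \cite{HM} stress that a rigging map should identify the coinvariants with the solutions of the constraints. The theorem makes this precise for de Sitter space. The map $\eta$ is injective on $\Phi/\fg\Phi$. Moreover, by non-degeneracy, any antilinear functional on $\Phi$ that solves the constraints agrees with some $\eta(v)$ on any given finite-dimensional subspace. The averaged states are thus weakly dense among all Dirac states.

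\paragraph{Counting states.}
The rank of the group-averaging form can now be found without evaluating any boost integral. Take $N\ge3$ distinguishable massive scalars, with $d\ge2$ and $\Sigma>d$. Let $r_n$ be the rank of \eqref{eta} on the modes whose angular momenta satisfy $\sum_ij_i\le n$. Then, for all such masses,
\begin{equation}\label{count}
\sum_{n\ge0}(r_n-r_{n-1})\,q^n=\int_{SO(d+1)}dk\,\frac{(1-q^2)^N}{\det(1-qk)^{N-1}},\qquad r_{-1}=0 .
\end{equation}

To see this, note that by (iv) $r_n$ is the dimension of the image of these modes in $\Phi/\fg\Phi$. The filtration by $j_i$ has $\gr V_i=\C[\zeta_i]/(\zeta_i^2)$, with $\zeta_i\in\C^{d+1}$. The graded BRST complex is the $K$-invariant part of the Koszul complex of $\sum_i\zeta_i$.

The variety $\{\zeta_i^2=0,\ \sum_i\zeta_i=0\}$ has the expected dimension $Nd-d-1$. Indeed, on each stratum where the nonzero $\zeta_i$ are not all parallel, their sum is a submersion. The parallel locus has dimension $d+N-2\le Nd-d-1$. The equations therefore form a regular sequence, and the graded complex has cohomology in one degree only. The Hilbert series of that cohomology is \eqref{count}. The same ring is used in \cite{HLMM} to count flat-space contact interactions.

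For four scalars in $dS_4$, the series is $(1-q^2)^{-2}$, so $r_{2n}=(n+1)(n+2)/2$.

\paragraph{Scope.}
With finitely many species, only finitely many sectors can be resonant. For a single scalar field in the principal series, or in the complementary series with irrational $\Delta$, no sector with $N\ge3$ is resonant. The oscillators of the massless field in $dS_2$ studied in \cite{Ljatifi} have weight $1$. At zero momentum and winding, all its sectors with $N\ge2$ are therefore covered.

The hypothesis cannot be dropped. Two principal-series scalars of equal mass have $\Sigma=d$ and are resonant. The module $\mathcal U(\fg)/\big(\mathcal U(\fg)\fk+\mathcal U(\fg)(\Omega-\omega)^2\big)$ is a self-extension of the one-particle space $V$ on which $\Omega$ is not a scalar. Hence $\Ext^1(V\otimes V,\C)=\Ext^1(V,V)\ne0$, and part (i) fails.

Two questions remain open here. We have not determined the signature of the form when $\Sigma\le d$ and part (iv) does not apply; negative norms do occur below the threshold \cite{MY}. We have also not treated the larger test space of smooth $N$-particle wavefunctions, where the natural conjecture for $\Sigma>d$ is that the null states are the closure of the exact ones.

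\end{document}
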